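\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
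\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the smooth Ponomarenko dynamo]
{A short proof of spectral instability in the smooth Ponomarenko dynamo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Navarro-Fern\'andez and Villringer that $C^3$ helical
flows satisfying Gilbert's condition have magnetic eigenmodes with growth rate of order
$\eps^{1/3}$, where $\eps$ is the resistivity. In a logarithmic radial variable, one weighted
energy inequality controls the axis, the perfectly conducting walls, the region near infinity and
the secondary resonant radii. The eigenvalue and the eigenfunction then come from a quadratic
fixed point equation around Gilbert's Gaussian. No Green's functions, special functions or
spectral projections are needed. The argument also gives errors of order $\eps^{1/3}$ in the
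rescaled eigenvalue and in the profile, and it removes the additional hypothesis at infinity under
which the profile was known.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A magnetic field $B$ that is carried by a given incompressible flow $u$, in a medium of
resistivity $\eps>0$, evolves according to the kinematic dynamo equations
\begin{equation}\label{eq:dynamo}
\partial_tB+(u\cdot\nabla)B-(B\cdot\nabla)u=\eps\Delta B,\qquad \Div B=0.
\end{equation}
We pose them on $\cM\times\T$, where $\T=\R/2\pi\Z$ and $\cM$ is the plane, a disc, an annulus or
the exterior of a disc. The walls, if there are any, are perfect conductors:
\begin{equation}\label{eq:walls}
B\cdot\hat n=0,\qquad(\nabla\times B)\times\hat n=0\qquad\text{on }\partial\cM\times\T.
\end{equation}
The flow is a \emph{dynamo} if some solution of finite energy grows exponentially. It is
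\emph{fast} if the best growth rate stays away from zero as $\eps\to0$, and \emph{slow} if that
rate tends to zero; see \cite{AK,CG}. Smooth autonomous fast dynamos on $\T^3$ were found only
recently \cite{CSV}. A classical source of slow dynamos is the family of helical flows
\begin{equation}\label{eq:flow}
u=r\Omega(r)\hat\theta+U(r)\hat z,
\end{equation}
introduced by Ponomarenko \cite{Pon} with piecewise constant $\Omega$ and $U$.

For smooth profiles, the formal expansions of Gilbert \cite{Gil} and of Ruzmaikin, Sokoloff and
Shukurov \cite{RSS} predict Gaussian modes localised near a critical radius, the fastest of which
grow at a rate of order $\eps^{1/3}$. G\'erard-Varet and Rousset \cite{GVR} used related
expansions to prove a nonlinear instability result for forced magnetohydrodynamics. The existence
of exact eigenmodes with the predicted rate and shape was proved by Navarro-Fern\'andez and
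Villringer \cite{NV}, who applied it in \cite{NV2} to the Taylor--Couette flow. Their proof builds
the resolvent from several families of local Green's functions. The purpose of this paper is to
obtain their main theorems from a single energy estimate.

\subsection{Preliminaries and main results}

Let $\cI=[p,q]$ or $\cI=[p,\infty)$, with $p\ge0$, be the set of radii in $\cM$. We write
$\partial\cI$ for the set of its finite nonzero endpoints. For a field
\begin{equation}\label{eq:mode}
B=\e^{\lambda t+i(m\theta+kz)}\big(b_r(r)\hat r+b_\theta(r)\hat\theta+b_z(r)\hat z\big),
\end{equation}
and with $\Delta_{m,k}=\partial_r^2+r^{-1}\partial_r-m^2r^{-2}-k^2$, the first equation in
\eqref{eq:dynamo} is the system
\begin{align}
(\lambda+im\Omega+ikU)b_r&=\eps(\Delta_{m,k}-r^{-2})b_r-2i\eps mr^{-2}b_\theta,\label{eq:r}\\
(\lambda+im\Omega+ikU)b_\theta&=\eps(\Delta_{m,k}-r^{-2})b_\theta+2i\eps mr^{-2}b_r
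+r\Omega'b_r,\label{eq:theta}\\
(\lambda+im\Omega+ikU)b_z&=\eps\Delta_{m,k}b_z+U'b_r.\label{eq:z}
\end{align}
The constraint $\Div B=0$ and the conditions \eqref{eq:walls} become
\begin{gather}
b_r'+r^{-1}b_r+imr^{-1}b_\theta+ikb_z=0,\label{eq:div}\\
b_r=(rb_\theta)'=b_z'=0\quad\text{on }\partial\cI.\label{eq:bc}
\end{gather}
The problem \eqref{eq:r}--\eqref{eq:bc} makes sense for all real $m$ and $k$.

For a radius $\rho$ with $U'(\rho)\ne0$, put $\kappa(\rho)=\Omega'(\rho)/U'(\rho)$ and define the
transport function
\[
T_\rho(r)=\Omega(r)-\Omega(\rho)-\kappa(\rho)\big(U(r)-U(\rho)\big),
\]
so that $T_\rho(\rho)=T_\rho'(\rho)=0$. We fix $r_0$ in the interior of $\cI$ and make the
following assumptions.
\begin{itemize}
\item[(A0)] $\Omega,U\in C^3(\cI;\R)$ and $\Omega'(r_0)U'(r_0)\ne0$.
\item[(A1)] $T_{r_0}''(r_0)\ne0$, and every zero of $T_{r_0}$ in $\cI\setminus\{r_0\}$ is simple.
\item[(A2)] If $\cI$ is unbounded, there are a set $\cR_0\ni r_0$ and constants $C,\Xi,n>0$ such
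that
\[
1+r|\Omega'(r)|\le C|T_\rho(r)|\quad\text{and}\quad|T_\rho(r)|\le Cr^n
\qquad\text{for }r\ge\Xi,\ \rho\in\cR_0.
\]
\end{itemize}
The choice $\cR_0=\{r_0\}$ is allowed. If $\cI$ is compact, we let $\cR_0$ be a small
neighbourhood of $r_0$ and set $n=0$. Since $\kappa'(\rho)=T_\rho''(\rho)/U'(\rho)$, Gilbert's
condition can be written in the two equivalent forms
\begin{equation}\label{eq:gilbert}
r_0\left|\frac{\mathrm d}{\mathrm dr}\log\left|\frac{\Omega'}{U'}\right|(r_0)\right|<4,
\qquad r_0|T_{r_0}''(r_0)|<4|\Omega'(r_0)|.
\end{equation}

\subsubsection{Main results}
Given $\rho$ near $r_0$ and $M\in\R\setminus\{0\}$, we look for modes with
\begin{equation}\label{eq:scaling}
m=M\eps^{-1/3},\qquad k=-\kappa(\rho)m,\qquad
\lambda=\eps^{1/3}\mu-i\big(m\Omega(\rho)+kU(\rho)\big).
\end{equation}
Taking all square roots with positive real part, we define
\begin{gather*}
c_2=\frac{iM}{2}T_\rho''(\rho),\qquad\nu=\sqrt{\frac{-2iM\Omega'(\rho)}{\rho}},\qquad
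\alpha=\frac{\nu}{\rho\,\Omega'(\rho)},\\
\mu_\star=\nu-c_2^{1/2}-M^2\big(\rho^{-2}+\kappa(\rho)^2\big),\qquad
G(r)=\e^{-\frac12\eps^{-2/3}c_2^{1/2}(r-\rho)^2}.
\end{gather*}
Then $\alpha^2=-2iM/(\rho^3\Omega'(\rho))$, and
\begin{equation}\label{eq:rate}
\Re\mu_\star=|M|^{1/2}\left(\frac{|\Omega'(\rho)|^{1/2}}{\rho^{1/2}}
-\frac12\big|\Omega''(\rho)-\kappa(\rho)U''(\rho)\big|^{1/2}\right)
-M^2\left(\frac1{\rho^2}+\kappa(\rho)^2\right).
\end{equation}
At $\rho=r_0$, condition \eqref{eq:gilbert} says exactly that $\Re\nu>\Re c_2^{1/2}$, that is,
that the first bracket in \eqref{eq:rate} is positive. It therefore gives $\Re\mu_\star>0$ for all
small $|M|\neq0$.

\begin{theorem}\label{thm:ode}
Assume \textup{(A0)--(A2)} and \eqref{eq:gilbert}, and fix $M_0\ne0$. Let $(\rho,M)=(r_0,M_0)$ or,
more generally, let $(\rho,M)\in\cR_0\times\R$ depend on $\eps$ and tend to $(r_0,M_0)$ as
$\eps\to0$. For all small $\eps>0$ there exist $\mu\in\Co$ and
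\[
b\in C^2(\cI;\Co^3)\cap(L^1\cap L^\infty)(\cI,r\dd r)
\]
that solve \eqref{eq:r}--\eqref{eq:bc} with the parameters \eqref{eq:scaling}, and
\[
\mu=\mu_\star+O(\eps^{1/3}).
\]
In particular, $\Re\mu>0$ if $|M_0|$ is small. Moreover,
\[
b_r=\eps^{1/3}\alpha\,(G+\psi_r),\qquad b_\theta=G+\psi_\theta,
\]
where, for every $N\in\N$ and all $\eps$ small enough depending on $N$,
\begin{equation}\label{eq:profile}
\sup_{r\in\cI}\big(1+(\eps^{-1/3}|r-\rho|)^N\big)\big(|\psi_r|+|\psi_\theta|\big)
\le C_N\,\eps^{1/3}.
\end{equation}
\end{theorem}

The freedom to move $(\rho,M)$ is what allows the wave numbers to be integers.

\begin{theorem}\label{thm:pde}
Suppose in addition that $\cR_0$ contains an interval around $r_0$, and that
$\Re\mu_\star(r_0,M_0)>0$. For all small $\eps>0$ one can choose
$(\rho,M)=(r_0,M_0)+O(\eps^{1/3})$ so that $m,k\in\Z$. The field \eqref{eq:mode} given by
Theorem~\ref{thm:ode} is then a nonzero, divergence-free, finite energy solution of
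\eqref{eq:dynamo}--\eqref{eq:walls}, with growth rate
\[
\Re\lambda=\eps^{1/3}\Re\mu_\star(r_0,M_0)+O(\eps^{2/3})>0.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{NV}, since the hypotheses H0--H2 of that
paper imply (A0)--(A2); see Section~\ref{s:admissible}. We have made three of its conventions
explicit. The imaginary shift in \eqref{eq:scaling} is absorbed into the operator in
\cite[Section 3.3]{NV}. The error in the profile has two components, as in
\cite[Theorem 5.1]{NV}. The displacement of $(\rho,M)$ is made in the proof of
\cite[Theorem 1.2]{NV}.

There are also two gains. The errors in $\mu$ and in the profile are $O(\eps^{1/3})$, where
\cite{NV} has $o(1)$ and $O(\eps^a)$ for some $a>0$. On unbounded domains, \eqref{eq:profile} does
not need the further hypothesis H3 of \cite{NV}, which requires either $r\Omega'\to0$ or a bound
for $|r\Omega'|^2$ in terms of the transport function.
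\end{remark}

\begin{example}
For the Taylor--Couette flow $\Omega=a_1r^{-2}+a_3$, $U=a_2\log r+a_4$, with $a_1a_2\ne0$ and
$p>0$, we have $T_\rho'=2a_1r^{-3}(r^2/\rho^2-1)$ and $\rho|\kappa'/\kappa|=2$. For $\Omega=r^2$,
$U=r$, we have $T_\rho=(r-\rho)^2$ and $\rho|\kappa'/\kappa|=1$. Both theorems apply to these
flows at every interior radius. The second flow does not satisfy H3 when $\cI$ is unbounded.
\end{example}

\subsection*{Notation}
We set $h=\eps^{1/3}$, $T=T_\rho$ and $K=hk=-\kappa(\rho)M$. Throughout, the hypotheses of
Theorem~\ref{thm:ode} are in force and $h$ is small. The constants $c,C$, and those implicit in
$\lesssim$ and $O(\cdot)$, do not depend on $h$; we write $C_h$ for a constant that may. Primes
denote derivatives in $r$, and $v\cdot y=v_1y_1+v_2y_2$ for $v,y\in\Co^2$.

\section{Strategy}

\subsection{Outline of the argument}
Equations \eqref{eq:r}--\eqref{eq:theta} do not involve $b_z$, so we solve them first. The proof
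has four steps.
\begin{enumerate}
\item We substitute $r=\rho\e^{hs}$. The system takes the form $\cA v+\eta r^2v=0$, where
$\eta=\mu-\mu_\star$ and $\cA$ is a matrix Schr\"odinger operator. Gilbert's Gaussian gives a
function $\phi$ with $\cA\phi=O(h)$ (Section~\ref{s:equations}).
\item We test $\cA v$ against $(1+i\chi)\e^{2\delta|s|}v$, where $\chi$ is a smoothed sign of
$MT$. This shows that $\cA$ is coercive, uniformly in $h$, up to the $L^2$ norm of $v$ on a fixed
bounded interval (Section~\ref{s:apriori}).
\item On that interval $\cA$ converges to a harmonic oscillator, whose kernel is removed by a rank
one term. Thus $w\mapsto\cA w+w_2(0)r^2\phi$ has a uniformly bounded inverse
(Section~\ref{s:inverse}). With $v=\phi+w$ and $\eta=w_2(0)$, the eigenvalue problem is a
contraction for $w$ (Section~\ref{s:proof}).
\item We define $b_z$ by \eqref{eq:div}. Its equation and its boundary condition then hold
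automatically (Section~\ref{s:vertical}).
\end{enumerate}

The logarithmic variable is what lets one estimate cover the whole domain. It sends the axis to
$s=-\infty$, where the singular term $m^2/r^2$ becomes the positive constant $M^2$. The wall
condition on $b_\theta$ is the natural boundary condition of the energy form, so no boundary terms
appear. Finally, $\e^{-\delta|s|}=\min\{r/\rho,\rho/r\}^{\delta/h}$, so the same weight gives
regularity at the axis, decay at infinity and the bound \eqref{eq:profile}. The only tools we
quote are the Lax--Milgram lemma, the Fredholm alternative, the one-dimensional Sobolev embeddings
and the contraction principle.

\subsection{Comparison with existing literature}
The scaling and the approximate mode are due to \cite{Gil,RSS}, and the results, apart from the
gains noted above, are due to \cite{NV}. The proof there glues inverses made from parabolic
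cylinder, Airy, Bessel and exponential functions, corrects them at the walls by homogeneous
solutions, and estimates a Riesz projection. It inverts a further operator to find $b_z$. We use
none of its lemmas. In exchange for the shorter argument we obtain no pointwise description of the
resolvent, and one of our constants comes from compactness and is not explicit.

The individual devices used here are known. Multipliers that follow the sign of an imaginary
potential appear in the generalised Lax--Milgram theory of Almog and Helffer \cite{AH}. They are
combined with Agmon weights \cite{Ag} by Krej\v{c}i\v{r}\'ik, Raymond, Royer and Siegl
\cite{KRRS}; see also \cite{GS}. The combination of a smoothed sign with the thinness of level
sets is taken from the work of Coti Zelati and Gallay \cite{CZG} on enhanced dissipation. For
scalar operators with complex potential, eigenvalues are approximated by those of local models in
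\cite{AFHR,ABM}. Those results do not apply directly to our problem, which is a system and may
have a singular endpoint.

Adding a rank one term to remove a kernel is a form of the Grushin, or bordering, method
\cite{SZ}, and treating an eigenpair as the solution of a quadratic equation goes back at least to
\cite{AR}. Recovering $b_z$ from the divergence is customary in dynamo theory. It is used, together
with energy forms, by Niebel \cite{Nie}, who builds a Lipschitz fast dynamo from rescaled copies
of a smoothed discontinuous Ponomarenko flow.

\section{Analysis of the equations and admissible vector fields}\label{s:equations}

\subsection{Reformulation of the equations}
We set
\begin{equation}\label{eq:variables}
r=\rho\e^{hs},\qquad b_r=-\frac{2ih}{M}\,v_1,\qquad b_\theta=v_2,
\end{equation}
and we identify functions and sets in the variables $r$ and $s$. The variable $s$ ranges over a
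closed interval $J$. Its finite endpoints, denoted $\partial J$, correspond to $\partial\cI$, and
$J$ contains any given compact set once $h$ is small. We have $\partial_s=hr\partial_r$, and
$\lambda+im\Omega+ikU=h\mu+imT$ by \eqref{eq:scaling}. After multiplication by $r^2/h$, equations
\eqref{eq:r}--\eqref{eq:theta} with $\mu=\mu_\star+\eta$ become
\begin{equation}\label{eq:eigen}
\cA v+\eta r^2v=0,\qquad\cA=-\partial_s^2+h^2+Q,
\end{equation}
where
\[
Q=M^2+r^2\big(ih^{-2}MT+K^2+\mu_\star\big)-S,\qquad
S=\begin{pmatrix}0&M^2\\4h^2-2iM^{-1}r^3\Omega'&0\end{pmatrix}.
\]
With $D=\partial_s+h$, the first two conditions in \eqref{eq:bc} read
\begin{equation}\label{eq:bcs}
v_1=0,\qquad Dv_2=0\qquad\text{on }\partial J.
\end{equation}
The constant in front of $v_1$ in \eqref{eq:variables} is chosen so that, near the axis, $S$ is
dominated by the term $M^2$ in $Q$.

\subsection{Admissible vector fields}\label{s:admissible}
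We first compare our assumptions with those of \cite[Section 3.4]{NV}. Hypotheses H0 and H1 there
give the regularity in (A0) and all of (A1), while $\Omega'(r_0)U'(r_0)\ne0$ is implicit in
\eqref{eq:gilbert}. Hypothesis H2 states that, uniformly for $\rho\in\cR_0$, the function
$|T_\rho|$ has a positive lower bound on $[\Xi,\infty)$ and
\[
|T_\rho(r)-T_\rho(\tilde r)|+r|\Omega'(r)|\le|T_\rho(\tilde r)|\,\Pi(|r-\tilde r|)
\qquad\text{for }r,\tilde r\ge\Xi,
\]
for some polynomial $\Pi$. The choices $\tilde r=r$ and $\tilde r=\Xi$ give the two inequalities
of (A2) for $\rho\in\cR_0$ near $r_0$, and only such $\rho$ are used.

The next lemma collects what we need from (A0)--(A2).

\begin{lemma}\label{lem:T}
There exist a compact interval $I_0\subset\operatorname{int}\cI$ with $r_0$ in its interior, a
finite union $I_1$ of compact subintervals of $\cI$, and $c>0$, all independent of $h$, such that:
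\begin{enumerate}
\item on $I_0$ we have $\sgn(T_{r_0}''(r_0))\,T(r)\ge c(r-\rho)^2$;
\item $c\le|T'|\le c^{-1}$ on $I_1$, and $|T|\ge c$ on $\cI\setminus(I_0\cup I_1)$;
\item $r|\Omega'|\lesssim1+|T|$ on $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $h\to0$, we have $T\to T_{r_0}$ in $C^3$ on compact subsets of $\cI$. Choose $I_0$ so that
$T_{r_0}''$ does not vanish on it. Then (1) is Taylor's formula at $\rho$. The zeros of $T_{r_0}$
outside $I_0$ are simple and, by (A2), lie in a compact set, so there are finitely many. Let $I_1$
be a union of small closed neighbourhoods of these zeros in $\cI$. On a bounded part of $\cI$,
property (2) holds for $T_{r_0}$, hence for $T$ with a smaller constant, and (3) is trivial. For
$r\ge\Xi$ both follow from (A2).
\end{proof}

\subsection{Gilbert's approximate mode}
Let $S_0$ be the matrix $S$ evaluated at $r=\rho$, with the term $4h^2$ omitted. By the definition
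of $\nu$,
\[
S_0e_\pm=\pm\rho^2\nu\,e_\pm,\qquad e_\pm=\Big(\pm\frac{M^2}{\rho^2\nu},\,1\Big).
\]
Under \eqref{eq:variables}, the vector $v=e_+$ corresponds to $(b_r,b_\theta)=(h\alpha,1)$. Fix
$\zeta\in C_c^\infty(\operatorname{int}I_0)$ equal to $1$ near $r_0$, and set
\[
\phi=\zeta(r)\,G\,e_+,\qquad x=\frac{r-\rho}{h},\qquad\text{so that}\quad
G=\e^{-\frac12c_2^{1/2}x^2}.
\]
On $I_0$ we have $|s|\lesssim|x|\lesssim|s|$.

\begin{lemma}\label{lem:quasimode}
There is $c>0$ such that $|r^2\phi|\lesssim\e^{-cs^2}$ and $|\cA\phi|\lesssim h\,\e^{-cs^2}$
on $J$.
\end{lemma}

\begin{proof}
The first bound holds because $\Re c_2^{1/2}\gtrsim1$. For the second we use
$\partial_s=r\partial_x$, $\partial_s^2=r^2\partial_x^2+hr\partial_x$ and
$K^2+\mu_\star=\nu-c_2^{1/2}-M^2\rho^{-2}$ to find
\[
\cA(Ge_+)=G\Big[r^2\big(ih^{-2}MT-c_2x^2\big)+M^2\Big(1-\frac{r^2}{\rho^2}\Big)+(r^2\nu-S)
+hrc_2^{1/2}x+h^2\Big]e_+.
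\]
On $I_0$, the first term in the bracket is $O(h|x|^3)$ by Taylor's formula. The others, applied to
$e_+$, are $O(h|x|+h^2)$, because $r-\rho=hx$ and $S_0e_+=\rho^2\nu e_+$. The terms in $\cA\phi$
in which a derivative falls on $\zeta$ are $O\big(h(1+|x|)|G|\big)$. Hence
$|\cA\phi|\lesssim h(1+|x|)^3|G|$ on $I_0$, and $\cA\phi=0$ elsewhere.
\end{proof}

\section{The a-priori estimate}\label{s:apriori}

We define a smoothed sign of $MT$, and the potential that it produces, by
\[
\chi=\begin{cases}\sgn\big(MT_{r_0}''(r_0)\big)&\text{on }I_0,\\
\sgn(MT)\min\{1,h^{-1/2}|T|\}&\text{on }\cI\setminus I_0,\end{cases}
\qquad P=h^{-2}MT\chi\ge0.
\]
By Lemma~\ref{lem:T}, the two definitions of $\chi$ agree at the endpoints of $I_0$, and $\chi$ is
locally constant outside $I_1$. On $I_1$ we have $|\partial_s\chi|\le h^{1/2}r|T'|$. Also,
$|\chi|=1$ wherever $|T|\ge1$. Thus $\chi$ is Lipschitz, and
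\begin{equation}\label{eq:chi}
|\chi|\le1,\qquad|\partial_s\chi|\lesssim h^{1/2},\qquad|T|\le1+h^2|M|^{-1}P.
\end{equation}

Fix $\delta=|M_0|/10$. Let $X$ be the Hilbert space of $v\in H^1_\loc(J;\Co^2)$ with $v_1=0$ on
$\partial J$, and $Y$ the space of measurable $f:J\to\Co^2$, for which the respective norms
\[
\|v\|_X^2=\int_J\Big(|\partial_sv|^2+(1+r^2+r^2P)|v|^2\Big)\e^{2\delta|s|}\dd s,\qquad
\|f\|_Y^2=\int_J\frac{|f|^2}{1+r^2}\,\e^{2\delta|s|}\dd s
\]
are finite. The Sobolev inequality for $\e^{\delta|s|}v$, the definition of the norms, and
Lemma~\ref{lem:quasimode} give
\begin{equation}\label{eq:norms}
\sup_J\e^{\delta|s|}|v|\lesssim\|v\|_X,\qquad\|r^2v\|_Y\le\|v\|_X,\qquad
\|r^2\phi\|_Y\lesssim1,\qquad\|\cA\phi\|_Y\lesssim h.
\end{equation}
We introduce the multiplier $\Theta=(1+i\chi)\e^{2\delta|s|}$ and the form
\[
\fa(v,y)=\int_J\Big(Dv\cdot\overline{D(\Theta y)}+Qv\cdot\overline{\Theta y}\Big)\dd s,
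\qquad v,y\in X.
\]
For each $h$ this form is bounded on $X$, since $|Q|\le C_h(1+r^2+r^2P)$ by Lemma~\ref{lem:T}(3)
and \eqref{eq:chi}. It is a weak form of $\cA$, because $(-\partial_s+h)D=-\partial_s^2+h^2$.

\begin{lemma}\label{lem:garding}
There exist $c_1,C_1,R>0$, independent of $h$, such that
\[
\Re\fa(v,v)\ge c_1\|v\|_X^2-C_1\int_{-R}^R|v|^2\dd s\qquad\text{for all }v\in X.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: pointwise bounds.} We have $D(\Theta v)=\Theta Dv+(\partial_s\Theta)v$. Since
$2\sqrt2<3$, \eqref{eq:chi} gives $|\partial_s\Theta|\le3\delta\e^{2\delta|s|}$ for small $h$.
Therefore
\[
\e^{-2\delta|s|}\Re\big(Dv\cdot\overline{D(\Theta v)}\big)\ge|Dv|^2-3\delta|Dv||v|
\ge\tfrac12|Dv|^2-\tfrac92\delta^2|v|^2\ge\tfrac14|\partial_sv|^2-5\delta^2|v|^2.
\]
For the potential we use $\Re\big((1-i\chi)\,ih^{-2}MT\big)=P$ and $|1-i\chi|\le\sqrt2$, together
with
\[
|Sv\cdot\bar v|\le\tfrac12\big(M^2+4h^2+2|M|^{-1}r^3|\Omega'|\big)|v|^2.
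\]
By Lemma~\ref{lem:T}(3), the last bound in \eqref{eq:chi}, and $1-2^{-1/2}>\frac14$, there is
$C_0>0$ such that, for small $h$,
\begin{align*}
\e^{-2\delta|s|}\Re\big(Qv\cdot\overline{\Theta v}\big)
&\ge\Big((1-2^{-1/2})M^2-3h^2+r^2P-Cr^2(1+|T|)\Big)|v|^2\\
&\ge\Big(\tfrac14M_0^2+r^2\big(\tfrac12P-C_0\big)\Big)|v|^2.
\end{align*}
Let $E=\{P<4(C_0+1)\}$, so that $\frac12P-C_0\ge\frac14P+1-(C_0+1)\mathbf 1_E$. We add the two
bounds, note that $5\delta^2=M_0^2/20$, and integrate. This gives $c_1>0$ such that
\begin{equation}\label{eq:preGarding}
\Re\fa(v,v)\ge2c_1\|v\|_X^2-(C_0+1)\int_Er^2|v|^2\e^{2\delta|s|}\dd s.
\end{equation}

\emph{Step 2: the set $E$.} On $I_0$, Lemma~\ref{lem:T}(1) gives $P\gtrsim x^2\gtrsim s^2$. Hence
$E\cap I_0\subset\{|s|\le R\}$ for a fixed $R$, and its contribution to the last integral is at
most $C\int_{-R}^R|v|^2\dd s$.

On $E\setminus I_0$ we have $\min\{|T|,h^{-1/2}T^2\}\lesssim h^2$, and so $|T|\lesssim h^{5/4}$.
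By Lemma~\ref{lem:T}(2), this set lies in $I_1$ and has measure $O(h^{5/4})$ in the variable $r$.
Since $r^2\dd s=h^{-1}r\dd r$, the first bound in \eqref{eq:norms} yields
\[
\int_{E\setminus I_0}r^2|v|^2\e^{2\delta|s|}\dd s
\lesssim\|v\|_X^2\,h^{-1}\int_{E\setminus I_0}r\dd r\lesssim h^{1/4}\|v\|_X^2.
\]
For small $h$ this part is absorbed by the first term on the right of \eqref{eq:preGarding}.
\end{proof}

\section{Proof of Theorems \ref{thm:ode} and \ref{thm:pde}}\label{s:proof}

The following proposition is proved from Lemma~\ref{lem:garding} in Section~\ref{s:inverse}.

\begin{proposition}\label{prop:inverse}
For small $h$ there is a linear map $\cG:Y\to X$, with norm bounded independently of $h$, such
that $w=\cG f$ belongs to $H^2_\loc(J)$, satisfies \eqref{eq:bcs}, and solves
\begin{equation}\label{eq:bordered}
\cA w+w_2(0)\,r^2\phi=f.
\end{equation}
Here $w_2(0)$ is the value of the second component of $w$ at $s=0$.
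\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
\emph{Step 1: the eigenpair.} Define $\Phi:X\to X$ by
\[
\Phi(w)=-\cG\big(\cA\phi+w_2(0)\,r^2w\big).
\]
By \eqref{eq:norms} and Proposition~\ref{prop:inverse}, there is a constant $C$ such that
\[
\|\Phi(w)\|_X\le C\big(h+\|w\|_X^2\big),\qquad
\|\Phi(w)-\Phi(\tilde w)\|_X\le C\big(\|w\|_X+\|\tilde w\|_X\big)\|w-\tilde w\|_X.
\]
If $4C^2h<1$, then $\Phi$ is a contraction of the closed ball of radius $2Ch$ into itself. Its
fixed point $w$ satisfies
\[
\cA w+w_2(0)r^2\phi=-\cA\phi-w_2(0)r^2w.
\]
This is \eqref{eq:eigen} for $v=\phi+w$ and $\eta=w_2(0)$. Since $\phi$ vanishes near
$\partial J$, the function $v$ also satisfies \eqref{eq:bcs}. By \eqref{eq:norms},
\begin{equation}\label{eq:w}
|w(s)|\lesssim h\,\e^{-\delta|s|},\qquad|\mu-\mu_\star|=|w_2(0)|\lesssim h.
\end{equation}

\emph{Step 2: the profile.} Define $b_r$ and $b_\theta$ by \eqref{eq:variables}. Up to fixed
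nonzero limiting factors, $\psi_r$ and $\psi_\theta$ are the components of
\[
v-Ge_+=w-(1-\zeta)Ge_+.
\]
We have $|x|=\rho h^{-1}|\e^{hs}-1|\le\rho|s|\e^{h|s|}$. If $Nh\le\delta/2$, it follows that
$1+|x|^N\le C_N\e^{\delta|s|}$, and \eqref{eq:w} gives $(1+|x|^N)|w|\le C_Nh$. On the support of
$1-\zeta$ we have $h|x|\gtrsim1$, so
\[
(1+|x|^N)\,|(1-\zeta)G|\lesssim h\,(1+|x|^N)|x||G|\le C_Nh.
\]
This proves \eqref{eq:profile}, and in particular $v\ne0$.

Finally, $|v|\lesssim\e^{-\delta|s|}$. Lemma~\ref{lem:vertical} below therefore supplies $b_z$,
together with the stated regularity and integrability of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pde}]
Take the integers $m=\lfloor M_0/h\rfloor$ and $k=\lfloor-\kappa(r_0)m\rfloor$, and put $M=hm$.
Then $M=M_0+O(h)$ and $-k/m=\kappa(r_0)+O(h)$. By (A1), we have
$\kappa'(r_0)=T_{r_0}''(r_0)/U'(r_0)\ne0$. The inverse function theorem gives $\rho=r_0+O(h)$ with
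$\kappa(\rho)=-k/m$, and $\rho\in\cR_0$ for small $h$. Theorem~\ref{thm:ode} applies to this
choice of $(\rho,M)$, and \eqref{eq:scaling} returns the integers $m$ and $k$.

The field \eqref{eq:mode} is thus defined on $\cM\times\T$ and solves
\eqref{eq:dynamo}--\eqref{eq:walls}. If $p=0$, this includes the axis, by
Lemma~\ref{lem:vertical}. It has finite energy because $L^1\cap L^\infty\subset L^2$. Since
$\mu_\star$ is a $C^1$ function of $(\rho,M)$ near $(r_0,M_0)$, we have
$\mu=\mu_\star(r_0,M_0)+O(h)$, which gives the growth rate.
\end{proof}

\section{Construction of the inverse: proof of Proposition \ref{prop:inverse}}\label{s:inverse}

We begin with the limit problem. In this section $c_2,\nu,S_0,e_\pm$ stand for their values at
$(r_0,M_0)$, and
\[
\sigma=r_0^2c_2^{1/2},\qquad g=\e^{-\sigma s^2/2},\qquad H=-\partial_s^2+\sigma^2s^2-\sigma.
\]
Note that $Hg=0$, that $\Re\sigma>0$, and that $\sigma^2$ is purely imaginary. As $h\to0$ we have
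$r\to r_0$, $x\to r_0s$ and $ih^{-2}MT\to c_2r_0^2s^2$, locally uniformly in $s$. Hence
\begin{equation}\label{eq:limit}
Q\to\sigma^2s^2-\sigma+r_0^2\nu-S_0,\qquad r^2\phi\to r_0^2\,g\,e_+
\qquad\text{locally uniformly on }\R.
\end{equation}

\begin{lemma}\label{lem:model}
Suppose that $\e^{\delta|s|}w\in H^1(\R;\Co^2)$ and that, in the sense of distributions,
\[
(H+r_0^2\nu-S_0)w+w_2(0)\,r_0^2\,g\,e_+=0.
\]
Then $w=0$.
\end{lemma}

\begin{proof}
The weight gives $s^2w\in L^2$, so $w\in H^2$ by the equation and we may integrate by parts. Write
$w=w_+e_++w_-e_-$. Then $w_2=w_++w_-$, and
\[
(H+2r_0^2\nu)w_-=0,\qquad Hw_+=-w_2(0)\,r_0^2\,g.
\]
Multiply the first equation by $\overline{w_-}$, integrate, and take real parts:
\[
\|\partial_sw_-\|_{L^2}^2+r_0^2\Re\big(2\nu-c_2^{1/2}\big)\|w_-\|_{L^2}^2=0.
\]
By \eqref{eq:gilbert} we have $\Re\nu>\Re c_2^{1/2}>0$, so $w_-=0$. Now multiply the second
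equation by $g$, without conjugation, and integrate. The left side vanishes because $Hg=0$, while
$\int_\R g^2\dd s=\sqrt{\pi/\sigma}\ne0$. Thus $w_2(0)=0$ and $Hw_+=0$. The Wronskian
$g\,\partial_sw_+-w_+\partial_sg$ is then constant and integrable, hence zero. So $w_+$ is a
multiple of $g$, and $w_+(0)=w_2(0)=0$ shows that $w_+=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
For $f\in Y$ we seek $w\in X$ such that
\begin{equation}\label{eq:weak}
\fa(w,y)+w_2(0)\int_Jr^2\phi\cdot\overline{\Theta y}\dd s=\int_Jf\cdot\overline{\Theta y}\dd s
\qquad\text{for all }y\in X.
\end{equation}
The right side is at most $\sqrt2\|f\|_Y\|y\|_X$ in modulus. The multiplier $\Theta$ is locally
Lipschitz and $|\Theta|\ge1$. So $\Theta y$ can be any compactly supported $H^1$ function on $J$
whose first component vanishes on $\partial J$. A solution of \eqref{eq:weak} therefore solves
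\eqref{eq:bordered}, lies in $H^2_\loc(J)$, and satisfies the natural boundary condition $Dw_2=0$
on $\partial J$.

\emph{Step 1: the uniform bound.} We claim that, for small $h$, every solution of \eqref{eq:weak}
satisfies
\begin{equation}\label{eq:uniform}
\|w\|_X\lesssim\|f\|_Y.
\end{equation}
Taking $y=w$ and using Lemma~\ref{lem:garding} and \eqref{eq:norms}, we get
\begin{equation}\label{eq:local}
\|w\|_X\lesssim\|f\|_Y+\max_{|s|\le R}|w(s)|.
\end{equation}
If the claim fails, there are $h_j\to0$ and solutions $w^j$ with $\|w^j\|_X=1$ and
$\|f^j\|_Y\to0$. The $w^j$ are bounded in $H^1$ on every bounded interval. Along a subsequence
they converge, weakly in $H^1_\loc(\R)$ and locally uniformly, to some $w$. By lower
semicontinuity, $\e^{\delta|s|}w\in H^1(\R)$. Since $f^j\to0$ in $L^2_\loc(\R)$, we can use
\eqref{eq:limit} to pass to the limit in \eqref{eq:bordered}, and $w$ solves the equation of
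Lemma~\ref{lem:model}. Hence $w=0$. The right side of \eqref{eq:local} for $w^j$ then tends to
zero, which contradicts $\|w^j\|_X=1$.

\emph{Step 2: existence.} Fix a small $h$. The form
$\fa(w,y)+C_1\int_{-R}^Rw\cdot\bar y\dd s$ is bounded on $X$, and it is coercive by
Lemma~\ref{lem:garding}. By the Lax--Milgram lemma it defines an isomorphism from $X$ onto its
antidual. The operator defined by the left side of \eqref{eq:weak} differs from this one by a
compact operator, because the restriction $X\to L^2(-R,R)$ is compact and the remaining term has
rank one. It is injective by \eqref{eq:uniform}, so it is invertible by the Fredholm alternative.
We let $\cG f$ be the solution of \eqref{eq:weak}.
\end{proof}

\section{The vertical component}\label{s:vertical}

It remains to recover $b_z$ and to check the behaviour of $b$ at the axis and at infinity. Note
that $k\ne0$, because $\Omega'(\rho)\ne0$.

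\begin{lemma}\label{lem:vertical}
Let $h$ be so small that $\beta:=\delta/h>n+3$. Suppose that $v\in H^2_\loc(J)$ solves
\eqref{eq:eigen} and \eqref{eq:bcs}, and that $|v|\le C\e^{-\delta|s|}$. Define $b_r,b_\theta$ by
\eqref{eq:variables}, and set
\begin{equation}\label{eq:bz}
b_z=\frac ik\Big(b_r'+\frac{b_r}r+\frac{im}rb_\theta\Big).
\end{equation}
Then $b$ belongs to $C^2(\cI)\cap(L^1\cap L^\infty)(\cI,r\dd r)$ and solves
\eqref{eq:r}--\eqref{eq:bc}. If $p=0$ and $m,k\in\Z$, the field \eqref{eq:mode} is $C^2$ across
the axis and solves \eqref{eq:dynamo} there.
\end{lemma}

\begin{proof}
\emph{The equations.} Since $Q\in C^2$, we have $v\in C^4(J)$, and so $b$ is $C^3$ on
$\cI\setminus\{0\}$. Equation \eqref{eq:div} holds by definition. Let $B$ be the field
\eqref{eq:mode}, considered locally in $(\theta,z)$ if $m$ or $k$ is not an integer, and put
\[
F=\lambda B+(u\cdot\nabla)B-(B\cdot\nabla)u-\eps\Delta B.
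\]
As $\Div u=\Div B=0$, we have $\Div F=0$. Equations \eqref{eq:r}--\eqref{eq:theta} say that
$F_r=F_\theta=0$. Hence $ikF_z=\Div F=0$, which is \eqref{eq:z}.

\emph{The walls.} On $\partial\cI$ we know that $b_r=0$ and $b_\theta'=-b_\theta/r$.
Differentiating \eqref{eq:bz}, we find there
\[
-ikb_z'=b_r''+\frac{b_r'}r-\frac{2im}{r^2}b_\theta.
\]
The right side vanishes by \eqref{eq:r}, again because $b_r=0$.

\emph{Infinity and the axis.} The hypothesis on $v$ reads
$|v|\le C\min\{r/\rho,\rho/r\}^\beta$. By \eqref{eq:eigen} and (A2), we have
$|\partial_s^2v|\le C_h(1+r)^{n+2}|v|$. On every interval of length one in $J$,
\begin{equation}\label{eq:interpolation}
\sup|\partial_sv|\le2\sup|v|+\sup|\partial_s^2v|.
\end{equation}
Since $b_r'=(hr)^{-1}\partial_sb_r$, these bounds and \eqref{eq:bz} give
\[
|b|\le C_h\,r^{n+1-\beta}\quad\text{for }r\ge\rho,\qquad
|b|\le C_h\,r^{\beta-1}\quad\text{for }r\le\rho.
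\]
As $\beta>n+3$, it follows that $b\in(L^1\cap L^\infty)(\cI,r\dd r)$.

Suppose now that $p=0$. After multiplication by $r^2$, equations \eqref{eq:r}--\eqref{eq:z} give
$|\partial_s^2b|\le C_h|b|$ for $r\le\rho$. Applying \eqref{eq:interpolation} to $b$ and returning
to the variable $r$, we obtain $|\partial_r^jb|\le C_hr^{\beta-1-j}$ for $j=0,1,2$. All three
bounds tend to zero as $r\to0$, so $b$ extends to a $C^2$ function on $\cI$. If $m,k\in\Z$, the
Cartesian derivatives of $B$ of order $j\le2$ obey the same bounds, locally in time. Thus $B$ is
$C^2$ and vanishes on the axis together with these derivatives. Since $u$ is locally Lipschitz,
every term of \eqref{eq:dynamo} extends continuously by zero to the axis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic
equations}, Mathematical Notes 29, Princeton University Press, 1982.

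\bibitem{AH} Y.~Almog and B.~Helffer, \emph{On the spectrum of non-selfadjoint Schr\"odinger
operators with compact resolvent}, Comm. Partial Differential Equations \textbf{40} (2015),
1441--1466.

\bibitem{AR} P.~M.~Anselone and L.~B.~Rall, \emph{The solution of characteristic value-vector
problems by Newton's method}, Numer. Math. \textbf{11} (1968), 38--45.

\bibitem{ABM} V.~Arnaiz, J.-F.~Bony and L.~Michel, \emph{Semiclassical Schr\"odinger operators
with purely imaginary potential}, arXiv:2607.07301 (2026).

\bibitem{AK} V.~I.~Arnold and B.~A.~Khesin, \emph{Topological methods in hydrodynamics}, Springer,
1998.

\bibitem{AFHR} M.~Averseng, N.~Frantz, F.~H\'erau and N.~Raymond, \emph{Semiclassical tunneling
for some 1D Schr\"odinger operators with complex-valued potentials}, arXiv:2510.04296 (2025).

\bibitem{CG} S.~Childress and A.~D.~Gilbert, \emph{Stretch, twist, fold: the fast dynamo},
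Springer, 1995.

\bibitem{CZG} M.~Coti Zelati and T.~Gallay, \emph{Enhanced dissipation and Taylor dispersion in
higher-dimensional parallel shear flows}, J. Lond. Math. Soc. (2) \textbf{108} (2023);
arXiv:2108.11192.

\bibitem{CSV} M.~Coti Zelati, M.~Sorella and D.~Villringer, \emph{Smooth autonomous fast dynamo
action on the three-torus}, arXiv:2609.04153 (2026).

\bibitem{GVR} D.~G\'erard-Varet and F.~Rousset, \emph{Shear layer solutions of incompressible MHD
and dynamo effect}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 677--710.

\bibitem{GS} B.~Gerhat and P.~Siegl, \emph{Schr\"odinger operators with accretive potentials in
weighted spaces}, arXiv:2609.25826 (2026).

\bibitem{Gil} A.~D.~Gilbert, \emph{Fast dynamo action in the Ponomarenko dynamo}, Geophys.
Astrophys. Fluid Dyn. \textbf{44} (1988), 241--258.

\bibitem{KRRS} D.~Krej\v{c}i\v{r}\'ik, N.~Raymond, J.~Royer and P.~Siegl, \emph{Non-accretive
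Schr\"odinger operators and exponential decay of their eigenfunctions}, Israel J. Math.
\textbf{221} (2017), 779--802.

\bibitem{NV} V.~Navarro-Fern\'andez and D.~Villringer, \emph{Spectral instability in the smooth
Ponomarenko dynamo}, Ann. PDE \textbf{12} (2026), no.~2, Paper No.~32. Numbering refers to
arXiv:2509.19201.

\bibitem{NV2} V.~Navarro-Fern\'andez and D.~Villringer, \emph{Nonlinear instability for the 3D MHD
equations around the Taylor--Couette flow}, Nonlinearity \textbf{39} (2026); arXiv:2510.12707.

\bibitem{Nie} L.~Niebel, \emph{A fast dynamo with zero topological entropy}, arXiv:2608.02586
(2026).

\bibitem{Pon} Yu.~B.~Ponomarenko, \emph{Theory of the hydromagnetic generator}, J. Appl. Mech.
Tech. Phys. \textbf{14} (1973), 775--778.

\bibitem{RSS} A.~Ruzmaikin, D.~Sokoloff and A.~Shukurov, \emph{Hydromagnetic screw dynamo},
J. Fluid Mech. \textbf{197} (1988), 39--56.

\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral
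problems}, Ann. Inst. Fourier (Grenoble) \textbf{57} (2007), 2095--2141.

\end{thebibliography}

\end{document}
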